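\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pseq}{\Pr\nolimits_{\mathrm{seq}}}
\newcommand{\Pind}{\Pr\nolimits_{\mathrm{ind}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Almost every Latin square is determined by its determinant and by its permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
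\maketitle

\begin{abstract}
Let $L$ be a Latin square of order $n$ whose symbols are indeterminates. We prove that for all but a proportion $o(1)$ of such squares, each of the polynomials $\det L$ and $\per L$ determines $L$ among all Latin squares, up to isotopy and transposition. It is enough to know the coefficients modulo $2$. We also show that the determinant of almost every Latin square has exactly two irreducible factors over $\mathbb{C}$. The proof controls the singularities of the hypersurface $\det L=0$ by a probabilistic argument, and then recovers $L$ from the class group of a threefold section.
\end{abstract}

\section{Introduction}

Let $L$ be a Latin square on the symbols $1,\dots,n$, and let $X_L$ be the matrix obtained by replacing each symbol $s$ with an indeterminate $x_s$. If $L$ is the multiplication table of a finite group, then $\det X_L$ is, up to sign, the group determinant, whose factorisation led Frobenius to the theory of characters. Formanek and Sibley \cite{FS} proved that the group determinant distinguishes non-isomorphic groups.

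Johnson \cite{J1,J2} began the study of $\det X_L$ for arbitrary Latin squares. A basic question is how much of $L$ this polynomial remembers. Two squares are called \textsl{trisotopic} if one is obtained from the other by permuting rows, columns and symbols, and possibly transposing. Trisotopic squares have the same determinant, up to sign and a renaming of the variables. The converse holds for $n\le7$, but Ford and Johnson \cite{FJ} found that it fails for $n=8$. Donovan, Johnson and Wanless \cite{DJW} considered the permanent as well. They showed that either polynomial determines the lengths of the symbol cycles of $L$. They also constructed non-trisotopic squares with equal determinants and equal permanents for every $n\ge9$ divisible by $3$.

These results leave open what happens for a typical square, and we settle this for both polynomials. We say that \textsl{almost every} Latin square has a property if the proportion of squares of order $n$ having it tends to $1$ as $n\to\infty$.

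\begin{theorem}\label{main}
Almost every Latin square $L$ has the following property. Let $L'$ be any Latin square such that, after a renaming of the variables,
\[ \det X_{L'}=\pm\det X_L \qquad\text{or}\qquad \per X_{L'}=\per X_L . \]
Then $L'$ is trisotopic to $L$.
\end{theorem}

To our knowledge, neither statement was known even for a positive proportion of Latin squares. We prove the statement about determinants in every characteristic (Theorem \ref{mainfield}). The statement about permanents follows from the case of characteristic two.

The algebraic problem behind Theorem \ref{main} is the uniqueness of a determinantal representation. Frobenius \cite{Fro} proved that a matrix of independent linear forms is determined by its determinant, up to equivalence and transposition. Reichstein and Vistoli \cite{RV} proved that a general matrix of linear forms in at least four variables is determined up to finitely many equivalence classes. Neither result applies to $X_L$: it has only $n$ distinct entries, and a theorem about general matrices gives no information on a given finite set of matrices. Our main task is to find a genericity condition which implies uniqueness and can be verified for a random Latin square.

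The paper is organised as follows. In \S\ref{sing} we introduce such a condition, which we call Petri regularity, and prove that it holds for almost every square (Theorem \ref{regular}). If it fails, then most sets of a fixed large number of symbols produce a tensor of rank at most two which is orthogonal to all $n$ permutation matrices of $L$. We take about $\sqrt n$ of these tensors at once, and show that each further symbol is very unlikely to be orthogonal to all of them. In \S\ref{recon} we show that a Petri regular matrix is determined by its determinant, up to equivalence and transposition. In \S\ref{final} we pass from equivalence of matrices to trisotopy.

Throughout, $\kk$ is an algebraically closed field of any characteristic and $n$ is sufficiently large. \textsl{With high probability} means with probability $1-o(1)$. All estimates are uniform in $\kk$.

\section{Singularities of Latin square determinants}\label{sing}

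\subsection{Petri regular matrices}

Let $H$ be a vector space of dimension $m\ge2$ over $\kk$, and let $A(x)=\sum_{s=1}^n x_sA_s$ with $A_s\in\mathrm{End}(H)$. By analogy with Brill--Noether theory, we call
\[ \mu\colon H^*\otimes H\to\kk^n,\qquad u\otimes v\mapsto\bigl(u(A_sv)\bigr)_{s} \]
the \textsl{Petri map}. Write $N_x:=\Ker A(x)^t\otimes\Ker A(x)\subseteq H^*\otimes H$.

\begin{definition}
Let $\widetilde\Sigma\subset\PP^{n-1}\times\PP(H^*\otimes H)$ be the closed set of pairs $(x,K)$ such that $K\in N_x$, the rank of $K$ is at most two, and $\mu(K)=0$. Let $\Sigma\subseteq\PP^{n-1}$ be its image. We say that $A$ is \textsl{Petri regular} if $\Sigma$ is empty or has codimension at least five.
\end{definition}

A Latin square is the same as a sequence $P_1,\dots,P_n$ of permutation matrices with disjoint supports, and $X_L=\sum x_sP_s$. Its determinant has a trivial factor, which we remove. Let $\one\in\kk^n$ be the all-ones vector, let $V$ be the space of vectors with coordinate sum zero, and set
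\[ H:=V/(V\cap\kk\one). \]
Then $m=n-2$ if $n=0$ in $\kk$, and $m=n-1$ otherwise. Let $A_L(x)$ be the endomorphism of $H$ induced by $X_L(x)$. Since $X_L$ acts on $\kk\one$ and on $\kk^n/V$ by the scalar $\sum x_s$, we have
\begin{equation}\label{factor}
\det X_L=(x_1+\dots+x_n)^{n-m}\det A_L .
\end{equation}
The form $u^tv$ descends to a nondegenerate form on $H$, which we use to identify $H^*$ with $H$. Then $A_L^t=A_{L^t}$. We write $\langle K,P_s\rangle$ for the $s$th coordinate of $\mu(K)$, so that $\langle u\otimes v,P_s\rangle=u^tP_sv$.

The rest of this section is devoted to the following theorem.

\begin{theorem}\label{regular}
For almost every Latin square $L$, the matrix $A_L$ is Petri regular.
\end{theorem}

\subsection{Random squares and random equations}

We use three distributions on sequences $P_1,\dots,P_n$. The uniform distribution on Latin squares is denoted by $\Pr$, and is understood unless another is named. Under $\Pseq$, the matrices are chosen in turn, each uniformly among the permutation matrices disjoint from its predecessors. Under $\Pind$, they are independent and uniform. We write $X(x)$ and $A(x)$ for the matrices defined above, whether or not the $P_s$ are disjoint. The following comparison is essentially due to McKay and Wanless \cite{MW}.

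\begin{lemma}\label{compare}
Every event $\cE$ satisfies $\Pr(\cE)\le e^{O(n\log^2n)}\Pseq(\cE)$. If $\cE$ depends only on $P_1,\dots,P_t$ with $t\le n/2$, then $\Pseq(\cE)\le e^{t^2}\Pind(\cE)$.
\end{lemma}

\begin{proof}
When $d$ symbols remain, the number of choices for the next matrix is the permanent of a $0/1$ matrix with all line sums $d$. By the theorems of Egorychev--Falikman and Br\`egman \cite[Chapters 11 and 12]{vLW}, it lies between $n!\,(d/n)^n$ and $(d!)^{n/d}$. The ratio of these bounds is at most $\exp(n(1+\log d)/d)$. Multiplying over $d$, we see that the $\Pseq$-probabilities of any two Latin squares differ by a factor of at most $e^{O(n\log^2n)}$. This proves the first statement. For $j<n/2$, there are at least $n!\,(1-j/n)^n\ge n!\,e^{-2j}$ choices for $P_{j+1}$, which proves the second.
\end{proof}

For small configurations we need a sharper estimate, from a recent preprint of Allsop and Morris \cite{AM}. They prove that if $\alpha,\beta>0$ and $2\alpha+\beta<1$, then there is a constant $\Delta$ with the following property: a given partial Latin square with $f$ filled cells, lying in at most $\alpha n$ rows and $\beta n$ columns, is contained in a random Latin square with probability at most $(\Delta/n)^f$. Exchanging the roles of rows and symbols gives the form we use, in Lemma \ref{spread} only.

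\begin{theorem}[Allsop--Morris]\label{AMbound}
There is a constant $\Delta$ such that a given partial Latin square with $f$ filled cells, using at most $n/4$ symbols and at most $n/4$ columns, is contained in $L$ with probability at most $(\Delta/n)^f$.
\end{theorem}

We also need a substitute for the union bound over the points of a variety. For a locally closed subset $Y$ of an affine space and a real number $\lambda\ge1$, define its \textsl{weight}
\[ w_\lambda(Y):=\sum_Z\deg(\overline Z)\,\lambda^{\dim Z}, \]
where $Z$ runs over the irreducible components of $Y$. A nonempty set has weight at least $1$. The weight is multiplicative on products, is subadditive on finite unions of closed subsets, and does not increase on passing to an open subset.

Suppose $Z$ is irreducible, and $Z'\subsetneq Z$ is cut out in $Z$ by polynomials of degree at most $d\le\lambda$. Then
\begin{equation}\label{bezout}
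w_\lambda(Z')\le(d/\lambda)\,w_\lambda(Z).
\end{equation}
Indeed, by B\'ezout's inequality \cite{Hei}, one equation not vanishing on $Z$ gives the factor $d/\lambda$, and the remaining equations cannot increase the weight. The next lemma is a probabilistic form of the dimension and degree counting of Heintz and Schnorr \cite{HS}.

\begin{lemma}\label{cutting}
Let $Y_0\supseteq Y_1\supseteq\dots\supseteq Y_T$ be produced by a finite random process, with $Y_0$ fixed and $Y_t$ determined by the first $t$ steps. Suppose that:
\begin{enumerate}
\item[(1)] $Y_t$ is open in a subset of $Y_{t-1}$ cut out by polynomials of degree at most $d$;
\item[(2)] given any outcome of the first $t-1$ steps, each point of $Y_{t-1}$ lies in $Y_t$ with probability at most $p$.
\end{enumerate}
Then for $\lambda\ge d$, the probability that $Y_T\ne\emptyset$ is at most $w_\lambda(Y_0)(p+d/\lambda)^T$.
\end{lemma}

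\begin{proof}
Condition on the first $t-1$ steps, and let $Z$ be a component of $Y_{t-1}$. There are finitely many possibilities for $Y_t\cap Z$, and those which are dense in $Z$ have a common point. So $Y_t\cap Z$ is dense in $Z$ with probability at most $p$. Otherwise it is empty or (\ref{bezout}) applies. The expected weight of $Y_t$ is therefore at most $(p+d/\lambda)w_\lambda(Y_{t-1})$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Kernels of matrices with few symbols}

For rows $i,i'$ and columns $j,j'$, let $K\mapsto K[i,i';j,j']$ be the linear form on $H\otimes H$ given by
\[ (u\otimes v)[i,i';j,j']=(u_i-u_{i'})(v_j-v_{j'}). \]
If a permutation matrix $P$ uses the cells $(i,j)$ and $(i',j')$, then replacing them by $(i,j')$ and $(i',j)$ subtracts $K[i,i';j,j']$ from $\langle K,P\rangle$. We call this operation a \textsl{switch}.

Our first step is to show that tensors coming from kernels are sensitive to many switches. The argument is the unique neighbour argument for expander codes \cite{SS}.

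\begin{lemma}\label{spread}
There is an absolute constant $0<c<1/64$ for which the following holds with high probability. If $x$ is supported on the first seven symbols and has at least three nonzero coordinates, then every nonzero $K\in N_x$ satisfies $K[i,i';j,j']\ne0$ for at least $cn^4$ quadruples.
\end{lemma}

\begin{proof}
Fix $d\ge3$ of the seven symbols, and let $1\le a\le n/8$. Consider the event that, in some $a$ columns, the $da$ cells carrying these symbols occupy at most $da/2$ rows. By Theorem \ref{AMbound}, its probability is at most
\[ \binom na\binom n{\lfloor da/2\rfloor}\Bigl(\frac{da}2\Bigr)^{da}\Bigl(\frac\Delta n\Bigr)^{da}\le\Bigl(\frac{Ca}n\Bigr)^{a/2} \]
for an absolute constant $C$. Choose $0<\gamma<1/8$ with $C\gamma<1/2$. The sum of these bounds over $a\le\gamma n$ is $o(1)$. So with high probability, for every choice of at least three of the seven symbols and of between $1$ and $\gamma n$ columns, some row contains exactly one of the corresponding cells. The same holds for $L^t$. Assume both statements.

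Let $v\in V$ represent a nonzero element of $\Ker A(x)$. Then $v$ is not constant, while $X(x)v$ is constant. Suppose $v$ agrees with a constant vector outside at most $\gamma n$ coordinates, and let $w\ne0$ be the difference. The vector $X(x)w$ is constant and has at most $7\gamma n<n$ nonzero entries, so it is zero. But some row contains exactly one cell whose symbol lies in the support of $x$ and whose column lies in the support of $w$. That entry of $X(x)w$ is nonzero, a contradiction. Hence $v_j\ne v_{j'}$ for at least $\gamma n^2$ ordered pairs $(j,j')$. The same applies to $\Ker A(x)^t$.

Now write $K=\sum u^l\otimes v^l$, with the $u^l$ in $\Ker A(x)^t$, with $u^1\ne0$, and with the $v^l$ linearly independent in $\Ker A(x)$. For at least $\gamma n^2$ pairs $(i,i')$, the vector $\sum(u^l_i-u^l_{i'})v^l$ is a nonzero element of $\Ker A(x)$. So we may take $c=\gamma^2$.
\end{proof}

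We call a tensor $K\in H\otimes H$ \textsl{spread} if $K[i,i';j,j']\ne0$ for at least $cn^4$ quadruples. This is a Zariski open condition.

Next we bound the dimensions of the kernels, by exposing rows one at a time as in Koml\'os \cite{Kom}.

\begin{lemma}\label{corank}
For every $0<\eta<1$ there is an integer $h\ge2$ with the following property. Divide the first $5h$ symbols into five blocks of size $h$, and let $\Lambda\cong\kk^5$ be the space of vectors supported on these symbols and constant on each block. With high probability, $A(x)$ has corank at most $\eta n$ for all nonzero $x\in\Lambda$.
\end{lemma}

\begin{proof}
The corank of $A(x)$ is at most that of $X(x)$, so it suffices to treat $X(x)$. We first show that under $\Pind$ the statement fails with probability at most $2e^{-n}$.

Set $g=5h$ and $b=\lfloor\eta n/2\rfloor$. Call a row of $X(x)$ \textsl{dependent} if it lies in the span of the earlier rows. If the corank exceeds $\eta n$, then at least $b$ of the first $n-b$ rows are dependent.

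Let $\pi_s(r)$ be the column used by $P_s$ in row $r$, and let $F_s(r)$ be the set of columns not used by $P_s$ in the rows before $r$. Call $r$ \textsl{fair} if
\[ \sum_{s\in S}|C\cap F_s(r)|\ge\frac{hb^2}{2n} \]
for each block $S$ and each set $C$ of $b$ columns. If $r$ is fair, so are all earlier rows. The sets $F_s(n-b+1)$ are independent uniform sets of size $b$. By the Chernoff bound for hypergeometric variables, all $r\le n-b$ are fair except with probability $5\cdot2^n\exp(-hb^2/8n)$. This is at most $e^{-n}$ if $h$ is large.

Fix $0\ne x\in\Lambda$ and $r\le n-b$. Condition on the first $r-1$ rows of the $P_s$, and suppose that $r$ is fair. Let $\bar e_j$ be the image of the $j$th standard basis vector modulo the first $r-1$ rows of $X(x)$. There is a set $C$ of $b$ columns for which the $\bar e_j$ are independent. Row $r$ is dependent precisely when
\[ \sum_s x_s\,\bar e_{\pi_s(r)}=0, \]
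and the $\pi_s(r)$ are independent and uniform in the $F_s(r)$. Choose a block $S$ on which $x\ne0$. The probability that no $s\in S$ has $\pi_s(r)\in C$ is at most $\exp(-hb^2/2n^2)$. For each $s$, the probability that $\pi_s(r)\in C$ and $\bar e_{\pi_s(r)}$ lies in the span of the other $g-1$ vectors is at most $g/b$. So row $r$ is dependent with probability at most
\[ \exp(-hb^2/2n^2)+g^2/b\ \le\ p:=\exp(-h\eta^2/10). \]

Fix $r_1<\dots<r_b\le n-b$, and let $Y_0=\Lambda\setminus\{0\}$. If $r_t$ is fair, let $Y_t$ be the set of $x\in Y_0$ whose dependent rows among the first $r_t$ are exactly $r_1,\dots,r_t$. Otherwise let $Y_t=\emptyset$. These sets are defined by the vanishing and nonvanishing of minors. Lemma \ref{cutting}, with $d=n$ and $\lambda=n/p$, shows that $Y_b\ne\emptyset$ with probability at most $(n/p)^5(2p)^b$. There are at most $2^n$ sequences $r_1,\dots,r_b$, so the total is at most $e^{-n}$ if $h$ is large. This proves the bound $2e^{-n}$.

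To return to Latin squares, divide the first $g\lfloor\sqrt n\rfloor$ symbols into $\lfloor\sqrt n\rfloor$ sets of size $g$. Under $\Pind$, the statement fails for at least $n^{1/4}$ of these sets with probability at most $2^{\sqrt n}(2e^{-n})^{n^{1/4}}$. By Lemma \ref{compare}, this event has probability $o(1)$ under $\Pr$. Thus the expected proportion of sets for which the statement fails is $o(1)$. By symmetry, it fails for each set with the same probability.
\end{proof}

For a set $G$ of $g$ symbols, let $W_G\subseteq H\otimes H$ be the Zariski closure of the set of tensors of rank at most two which lie in $N_x$ for some $x\in\kk^G$ such that $A(x)$ has corank at most $\eta n$. Let
\[ Y_G:=\{K\in W_G : K\text{ is spread}\}. \]
This set depends only on the matrices $P_s$ with $s\in G$.

\begin{lemma}\label{weight}
Given $\lambda\ge1$ and $\delta>0$, there is $0<\eta<1$ such that, for each fixed $g$ and all large $n$, we have $w_\lambda(Y_G)\le e^{\delta n}$ for every choice of permutation matrices.
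\end{lemma}

\begin{proof}
Choose a basis of $H$. Fix $\rho\le\eta n$ and one of the $\binom m\rho^2$ minors of $A(x)$ of order $m-\rho$. Let $T\subseteq\kk^G$ be the set where this minor is nonzero and all larger minors vanish. By (\ref{bezout}), the degrees of the components of $T$ have sum at most $n^g$.

Cramer's rule gives $m\times\rho$ matrices $U(x)$ and $U'(x)$, with polynomial entries of degree at most $n$, whose columns are bases of the two kernels for all $x\in T$. The tensors of rank at most two in $N_x$ are
\[ U(x)\,\alpha\beta^t\,U'(x)^t, \]
where $\alpha$ and $\beta$ are $\rho\times2$ matrices. This expression has degree at most $2n$ in $x$ and degree $2$ in $(\alpha,\beta)$, so it defines a Segre--Veronese embedding followed by a linear map. If $T'$ is a component of $T$ of dimension $t$, then the closure of the image of $T'\times\kk^{4\rho}$ therefore has dimension at most $t+4\rho$ and degree at most $\binom{t+4\rho}t(2n)^t2^{4\rho}\deg T'$. Summing, we obtain
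\[ w_\lambda(Y_G)\le w_\lambda(W_G)\le n^{O(g)}\sum_{\rho\le\eta n}\binom n\rho^2(2\lambda)^{4\rho}. \]
The last sum is at most $e^{\delta n/2}$ if $\eta$ is small in terms of $\lambda$ and $\delta$.
\end{proof}

We now fix the constants. Let $c$ be as in Lemma \ref{spread}, and set
\[ \lambda=8/c,\qquad\delta=c^2/300. \]
Choose $\eta$ by Lemma \ref{weight}, then $h$ by Lemma \ref{corank}, and set $g=5h$. Call an ordered set $G$ of $g$ symbols \textsl{good} if the conclusions of Lemmas \ref{spread} and \ref{corank} hold with $G$ in place of the first $g$ symbols. Any given $G$ is good with high probability.

\begin{lemma}\label{witness}
If $G$ is good and $A_L$ is not Petri regular, then some $K\in Y_G$ satisfies $\langle K,P_s\rangle=0$ for all $s=1,\dots,n$.
\end{lemma}

\begin{proof}
Since $\Sigma$ has a component of codimension at most four, $\Sigma\cap\PP(\kk^G)$ has a component $Z$ of codimension at most four in $\PP(\kk^G)$. It meets the space $\PP(\Lambda)\cong\PP^4$ of Lemma \ref{corank}. So the points at which $A$ has corank at most $\eta n$ form a dense open subset $Z^\circ$ of $Z$. Let $\widetilde Z$ be the closure of the preimage of $Z^\circ$ in $\widetilde\Sigma$. Then $\widetilde Z$ maps onto $Z$, and $K\in W_G$ for all $(x,K)\in\widetilde Z$.

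Let $\Lambda'$ be the space of vectors supported on the first seven symbols of $G$ whose coordinates are the values of a polynomial of degree at most four at seven fixed distinct elements of $\kk$. It has dimension five, so there is a point $(x,K)\in\widetilde Z$ with $x\in\PP(\Lambda')$. As $x$ has at least three nonzero coordinates, $K$ is spread. Thus $K\in Y_G$ and $\mu(K)=0$.
\end{proof}

\subsection{Non-existence of orthogonal tensors}

Set $q=20\lfloor\sqrt n/20\rfloor$, and divide the first $2gq$ symbols into sets $G_1,\dots,G_{2q}$ of size $g$. For a subset $I\subset\{1,\dots,2q\}$ of size $q$, write
\[ Y_I:=\prod_{l\in I}Y_{G_l}. \]
By Lemma \ref{weight}, we have $w_\lambda(Y_I)\le e^{\delta qn}$.

Let $R=\lfloor cn/16\rfloor$. A \textsl{switching system} is a list of $R$ quadruples $(i_r,i_r';j_r,j_r')$ involving $2R$ distinct rows and $2R$ distinct columns.

\begin{proposition}\label{rank}
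With high probability, for every $I$, every $(K_l)\in Y_I$ and every switching system, the $q\times R$ matrix $\bigl(K_l[i_r,i_r';j_r,j_r']\bigr)_{l,r}$ has rank greater than $q/2$.
\end{proposition}

\begin{proof}
We work first under $\Pind$. Fix $I$, a switching system, and $J\subset I$ of size $q/2$. We bound the probability that, for some point of $Y_I$, the rows indexed by $J$ lie in the span of the other rows.

For each $l\in J$, we may generate the matrices of $G_l$ by choosing them at random and then applying to all of them a common random permutation of the rows and a common random permutation of the columns. Condition on everything except these last permutations, and let $Y_I^0$ be the set $Y_I$ before they are applied. The construction of $Y_G$ is equivariant. So the event in question says that the $qR/2$ equations
\begin{equation}\label{equations}
K_l[\sigma_l(i_r),\sigma_l(i_r');\tau_l(j_r),\tau_l(j_r')]=\sum_{l'\in I\setminus J}a_{ll'}K_{l'}[i_r,i_r';j_r,j_r'],
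\end{equation}
for $l\in J$ and $1\le r\le R$, have a common solution $(K,a)\in Y_I^0\times\kk^{q^2/4}$. Here the $\sigma_l$ and $\tau_l$ are independent uniform permutations. The equations have degree at most two. We impose them one at a time, revealing only the four values of $\sigma_l$ and $\tau_l$ which are needed.

Fix $(K,a)$ and consider one step. The right side of (\ref{equations}) is a fixed scalar $z$. The quadruple on the left is uniform among those with distinct unused rows and distinct unused columns. At most $8Rn^3\le cn^4/2$ quadruples involve a used row or column. Since $K_l$ is spread, the left side is nonzero with probability at least $c/2$. This deals with the case $z=0$. If $z\ne0$, then the three terms of the identity
\[ K_l[i,i';j,j']+K_l[i',i'';j,j']=K_l[i,i'';j,j'] \]
cannot all equal $z$. Choosing three distinct unused rows at random, we see that the left side of (\ref{equations}) equals $z$ with probability at most $2/3$. In both cases the equation holds with probability at most $1-c/2$.

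By Lemma \ref{cutting}, with $d=2$ and $\lambda=8/c$, a solution exists with probability at most
\[ e^{\delta qn}\lambda^{q^2/4}(1-c/4)^{qR/2}\le\exp(-c^2qn/300). \]
There are $e^{O(n\log n)}$ choices of $I$, $J$ and the switching system. Passing from $\Pind$ to $\Pr$ costs a factor $e^{O(n\log^2n)}$, by Lemma \ref{compare} with $t=2gq$. Since $qn$ has order $n^{3/2}$, the total is $o(1)$.
\end{proof}

\begin{proposition}\label{none}
With high probability, there is no $I$ and no $(K_l)\in Y_I$ such that $\langle K_l,P_s\rangle=0$ for all $l\in I$ and all $s$.
\end{proposition}

\begin{proof}
We work under $\Pseq$. Condition on the first $2gq$ matrices, assume that they satisfy the conclusion of Proposition \ref{rank}, and fix $I$. We expose the matrices $P_s$ for $2gq<s\le n/20$.

\medskip\noindent\textbf{Claim.} Fix $P_1,\dots,P_{s-1}$, a point $(K_l)\in Y_I$, and $J\subset I$ of size $19q/20$. The probability that $\langle K_l,P_s\rangle=0$ for all $l\in J$ is at most $2^{1-9q/20}$.

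\medskip
Let $\pi$ be the permutation given by $P_s$. Independently of $\pi$, choose a random sequence of $\lfloor n/4\rfloor$ disjoint pairs of rows. Call a pair $\{i,i'\}$ \textsl{free} if the cells $(i,\pi(i'))$ and $(i',\pi(i))$ are not occupied by earlier symbols. Given $\pi$ and $i$, at most $2s\le n/10$ rows $i'$ fail to form a free pair with $i$. At least $n/2$ rows are available at every stage, so each successive pair is free with conditional probability at least $4/5$. Hence at least $n/8\ge R$ pairs are free, except with probability $e^{-\Omega(n)}$.

Now fix the pairs. Switching a free pair gives another admissible permutation with the same set of free pairs. So the admissible permutations are partitioned into classes, and within a class the free pairs are switched independently with probability $1/2$. On a class, $(\langle K_l,P_s\rangle)_{l\in J}$ is a fixed vector minus a uniformly random subset sum of the vectors
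\[ \bigl(K_l[i,i';\pi(i),\pi(i')]\bigr)_{l\in J},\qquad\{i,i'\}\text{ free}, \]
where $\pi$ is now a fixed member of the class. If there are at least $R$ free pairs, then Proposition \ref{rank} shows that at least $q/2-q/20$ of these vectors are linearly independent. Independent vectors have distinct subset sums. Conditioning on the other switches, as in Odlyzko \cite{Odl}, we find that any given value is taken with probability at most $2^{-9q/20}$. Since $q=o(n)$, the claim follows.

\medskip
Let $Y^{(s)}\subseteq Y_I$ be the set where $\langle K_l,P_{s'}\rangle=0$ for all $l\in I$ and $2gq<s'\le s$. It is a product over $l\in I$, and hence so is each of its components. Let $Z=\prod Z_l$ be a component of $Y^{(s-1)}$. Applying the claim to a point of $Z$, we see that $\langle\,\cdot\,,P_s\rangle$ vanishes on at least $19q/20$ of the factors with probability at most
\[ \binom q{q/20}2^{1-9q/20}\le2^{-3q/20}. \]
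Here we used $\binom q{q/20}\le2^{0.29q}$. In that case the weight $w_8$ does not increase. Otherwise more than $q/20$ factors are cut properly by a hyperplane, and by (\ref{bezout}) the weight is multiplied by at most $8^{-q/20}$. So the conditional expectation of $w_8(Y^{(s)})$ is at most
\[ 2^{1-3q/20}\,w_8(Y^{(s-1)})\le2^{-q/8}\,w_8(Y^{(s-1)}). \]

There are at least $n/25$ steps, and $w_8(Y_I)\le w_\lambda(Y_I)\le e^{\delta qn}$. Thus the final set is nonempty with probability at most $e^{\delta qn}2^{-qn/200}\le e^{-qn/300}$. We sum over the at most $2^{2q}$ sets $I$ and apply Lemma \ref{compare}. This shows that, under $\Pr$, the event that the conclusion of Proposition \ref{rank} holds and the present conclusion fails has probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Each $G_l$ is good with the same probability $1-o(1)$. By Markov's inequality, with high probability there is a set $I$ of $q$ indices for which $G_l$ is good. If $A_L$ is not Petri regular, then Lemma \ref{witness} gives a point $(K_l)\in Y_I$ with $\langle K_l,P_s\rangle=0$ for all $l$ and $s$. By Proposition \ref{none}, this happens with probability $o(1)$.
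\end{proof}

\section{Reconstruction of a matrix from its determinant}\label{recon}

In this section $A$ is any Petri regular $m\times m$ matrix of linear forms in $n\ge5$ variables, with $m\ge2$. Matrices $A$ and $B$ are \textsl{equivalent} if $B=SAT$ for constant invertible matrices $S$ and $T$. We use the classical correspondence between determinantal representations and their cokernel sheaves, for which see Beauville \cite{Bea}. The geometry below is familiar for general matrices. We check that Petri regularity suffices for it, in every characteristic.

\subsection{Threefold sections}

Let $\Pi\subseteq\PP^{n-1}$ be a general linear subspace of dimension four, and let $F\subseteq\Pi$ be the zero scheme of $\det A$. Write $\cL$ for the cokernel of $A\colon\cO_\Pi(-1)^m\to\cO_\Pi^m$.

\begin{lemma}\label{nodes}
The scheme $F$ is a normal irreducible threefold. It is smooth where $A$ has corank one. At each of its finitely many other points, there are local coordinates $z_1,\dots,z_4$ on $\Pi$ in which $A$ is locally equivalent to the direct sum of an identity matrix and $\left(\begin{smallmatrix}z_1&z_2\\z_3&z_4\end{smallmatrix}\right)$.
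\end{lemma}

\begin{proof}
Let $Z_\rho\subseteq\PP^{n-1}\setminus\Sigma$ be the locus of corank exactly $\rho$. Near $x\in Z_\rho$, row and column operations reduce $A$ to the direct sum of an identity matrix and a $\rho\times\rho$ matrix whose entries define $Z_\rho$. The differentials of these entries at $x$ are the images under $\mu$ of a basis of $N_x$.

If $\rho\le2$, then $\mu$ is injective on $N_x$, so $Z_\rho$ is smooth of codimension $\rho^2$. If $\rho\ge3$, then the tensors of rank at most two form a cone of dimension $4\rho-4$ in $N_x$, which meets $\Ker\mu$ only at zero. So $\mu|_{N_x}$ has rank at least $8$, and $Z_\rho$ has codimension at least $8$.

Therefore $\Pi$ avoids $\Sigma$ and all $Z_\rho$ with $\rho\ge3$. By Bertini's theorem, it is transverse to $Z_1$ and $Z_2$. This gives the local descriptions. Finally, a hypersurface in $\PP^4$ with finitely many singular points is normal and irreducible.
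\end{proof}

\begin{lemma}\label{class}
The class group $\Cl(F)$ is generated by the classes of $\cO_F(1)$ and $\cL$.
\end{lemma}

\begin{proof}
Let $\widetilde F\subset\Pi\times\PP^{m-1}$ be the scheme of pairs $(x,u)$ with $u^tA(x)=0$. By Lemma \ref{nodes}, it is a smooth threefold. The map $\widetilde F\to F$ is an isomorphism over the smooth locus and has fibre $\PP^1$ over each singular point. Hence $\Cl(F)=\Pic(\widetilde F)$.

Now $\widetilde F$ is a complete intersection of $m$ hyperplane sections of the Segre variety $\Pi\times\PP^{m-1}$. By the Grothendieck--Lefschetz theorem, the restriction map $\Pic(\Pi\times\PP^{m-1})\to\Pic(\widetilde F)$ is an isomorphism. This holds in any characteristic by \cite[XI.3.13 and XII.3.6]{SGA2}. Indeed, the successive sections $W$ are local complete intersections, and they are arithmetically Cohen--Macaulay of dimension at least three, so $H^1(W,\cO_W(-j))=H^2(W,\cO_W(-j))=0$ for all $j>0$. The two generators restrict to $\cO_F(1)$ and $\cL$ on the smooth locus of $F$.
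\end{proof}

\subsection{Uniqueness of the matrix}

\begin{proposition}\label{unique}
If $A$ is Petri regular, then $\det A$ is irreducible. Every $m\times m$ matrix $B$ of linear forms whose determinant is a nonzero scalar multiple of $\det A$ is equivalent to $A$ or to $A^t$.
\end{proposition}

\begin{proof}
Irreducibility follows from Lemma \ref{nodes}. Let $\cM$ be the cokernel of $B|_\Pi$. It has projective dimension one on $\Pi$, so it is a maximal Cohen--Macaulay sheaf on $F$, and in particular reflexive. The corank of $B$ at a point is at most the multiplicity of $F$ there. Thus $\cM$ has rank one and needs at most two generators at every point. By Lemma \ref{class}, its class is $\ell[\cL]$ modulo the hyperplane class, for some integer $\ell$.

Matrices of corank at least two have codimension four, so $B$ has corank two at some point of $\Pi\cong\PP^4$. This is a singular point of $F$, with completed local ring
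\[ \kk[[z_1,z_2,z_3,z_4]]/(z_1z_4-z_2z_3). \]
The class group of this ring is infinite cyclic, generated by the class of $\cL$. The modules in the classes $\pm\ell[\cL]$ are the ideals $(z_1,z_2)^{|\ell|}$ and $(z_1,z_3)^{|\ell|}$, each of which needs $|\ell|+1$ generators. Hence $\ell=\pm1$.

On the smooth locus of $F$, taking determinants shows that the kernel of $A$ is a twist of $\cL$. So the cokernel of $A^t$ has class $-[\cL]$ modulo the hyperplane class. After replacing $A$ by $A^t$ if necessary, we have $\cM\cong\cL(j)$ for some $j$. Both $\cL$ and $\cM$ have nonzero sections, while $\cL(-1)$ and $\cM(-1)$ have none. Therefore $j=0$. The matrices $A|_\Pi$ and $B|_\Pi$ are now minimal presentations of isomorphic graded modules, so they are equivalent.

It remains to pass from $\Pi$ to $\PP^{n-1}$. Equivalence of $B|_\Pi$ with $A|_\Pi$, or with $A^t|_\Pi$, is a constructible condition on $\Pi$. So one alternative, say the first, holds on a dense open subset of the Grassmannian. Fix a general plane $\Pi_0$. The cokernel of $A|_{\Pi_0}$ is a line bundle on an integral curve, so its automorphisms are scalars. Thus the pair $(S,T)$ with $B=SAT$ on $\Pi_0$ is unique up to $(S,T)\mapsto(aS,a^{-1}T)$. The same pair must then work on a general $\Pi$ containing $\Pi_0$. The union of these spaces is dense in $\PP^{n-1}$, so $B=SAT$.
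\end{proof}

\section{Reconstruction of the Latin square}\label{final}

To replace the matrices $S$ and $T$ by permutation matrices, we use a variant of Cameron's theorem \cite{Cam} that the rows of almost every Latin square generate the alternating or the symmetric group.

\begin{lemma}\label{group}
For almost every Latin square, the group $\Gamma$ generated by the permutations $P_1^{-1}P_s$ contains the alternating group.
\end{lemma}

\begin{proof}
Since $L$ is Latin, $\Gamma$ is transitive. If it is imprimitive, then it preserves a partition into $b\ge2$ blocks of size $a\ge2$. There are at most $n^n$ partitions, and the stabiliser of such a partition in $S_n$ has index
\[ \prod_{j=2}^b\binom{ja-1}{a-1}\ge2^{(a-1)(b-1)}\ge2^{n/4}. \]
By Mar\'oti \cite{Mar}, a primitive group not containing the alternating group has order less than $50n^{\sqrt n}$. It is therefore generated by $O(\sqrt n\log n)$ elements, and there are $e^{o(n^2)}$ such groups.

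So if the conclusion fails, then $\Gamma$ lies in one of $e^{o(n^2)}$ subgroups, each of index at least $2^{n/4}$. Take $t=\lfloor n/10\rfloor$. Under $\Pind$, the permutations $P_1^{-1}P_2,\dots,P_1^{-1}P_t$ are independent and uniform. By Lemma \ref{compare}, the probability of failure is at most $e^{t^2+o(n^2)}2^{-(t-1)n/4}=o(1)$.
\end{proof}

\begin{theorem}\label{mainfield}
Let $\kk$ be an algebraically closed field. Almost every Latin square $L$ has the following two properties.
\begin{enumerate}
\item[(1)] The factor $\det A_L$ in (\ref{factor}) is irreducible over $\kk$.
\item[(2)] If $L'$ is a Latin square of order $n$ and $\det X_{L'}$ is a nonzero scalar multiple of $\det X_L$ in $\kk[x_1,\dots,x_n]$, then $L'$ is obtained from $L$ or $L^t$ by permuting rows and columns.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ satisfy the conclusions of Theorem \ref{regular} and Lemma \ref{group}, with $n\ge7$. Part (1) follows from Proposition \ref{unique}.

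For (2), the same proposition and (\ref{factor}) show that $A_{L'}=SA_LT$, after transposing $L'$ if necessary. Let $P_1',\dots,P_n'$ be the permutation matrices of $L'$. As operators on $H$,
\[ (P_1')^{-1}P_s'=T^{-1}(P_1^{-1}P_s)\,T\qquad\text{for all }s. \]
Since $S_n$ acts faithfully on $H$, the assignment $P_1^{-1}P_s\mapsto(P_1')^{-1}P_s'$ extends to an injective homomorphism $\Gamma\to S_n$. Its image has the same index as $\Gamma$, which is one or two, so it equals $\Gamma$. For $n\ge7$, every automorphism of the alternating or symmetric group is conjugation by an element of $S_n$. So there is a permutation matrix $Q$ with $(P_1')^{-1}P_s'=Q^{-1}P_1^{-1}P_sQ$ for all $s$. That is,
\[ X_{L'}=(P_1'Q^{-1}P_1^{-1})\,X_L\,Q. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Renaming the variables amounts to permuting the symbols of $L'$. For the determinant, apply Theorem \ref{mainfield} with $\kk=\mathbb{C}$. The permanent and the determinant agree modulo $2$, so for the permanent apply it with $\kk=\overline{\mathbb{F}}_2$.
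\end{proof}

\begin{remark}
Over $\mathbb{C}$, part (1) says that $\det X_L$ is almost always the product of $x_1+\dots+x_n$ and one irreducible form of degree $n-1$. By contrast, a group determinant has as many distinct irreducible factors as the group has conjugacy classes.
\end{remark}

\begin{remark}
The examples of \cite{DJW} show that the exceptional set in Theorem \ref{main} is nonempty for infinitely many $n$, for both polynomials. Our proof gives a necessary condition for a square of order $n\ge7$ to be exceptional: either $A_L$ is not Petri regular over the relevant field, or $\Gamma$ does not contain the alternating group.
\end{remark}

\end{document}
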